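\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that the connectivity bounds\\ for quadrature domains are sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

We give a short proof of the theorem of Lee and Makarov \cite{LM14} that their connectivity bounds \cite{LM16} are attained for every choice of node multiplicities. The main step is an application of the Borsuk--Ulam theorem to small perturbations of the reflection in a circle. The same construction gives the sharp examples for the equation $r(z)=\bar z$.

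\subsection{Quadrature domains}

Let $\Omega\subset\widehat\CC$ be a domain with $\inte\clos\Omega=\Omega$ and $\infty\notin\partial\Omega$. It is a {\em quadrature domain} if some rational function $r_\Omega$, with all its poles in $\Omega$, satisfies
\begin{equation}\label{eq:QI}
\int_\Omega f\,\dd A=\frac1{2\ii}\oint_{\partial\Omega}f(z)\,r_\Omega(z)\,\dd z
\end{equation}
for every $f$ analytic in $\Omega$ and continuous on $\clos\Omega$. For a {\em bounded} quadrature domain (BQD) one normalizes $r_\Omega(\infty)=0$. For an {\em unbounded} one (UQD) the test functions must vanish at $\infty$, and the area integral is a principal value. The poles of $r_\Omega$ are the {\em nodes} of $\Omega$, and $\deg r_\Omega$ is its {\em order}.

\subsection{Connectivity bounds}

Write $\conn\Omega$ for the number of components of $\widehat\CC\setminus\Omega$. For a domain of order $d$ with $n$ distinct nodes, Lee and Makarov \cite{LM16} proved that
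$$
\conn\Omega\le
\begin{cases}
\min(d+n-1,\,2d-2)&\text{for a UQD with } d\ge2,\\
\min(d+n-2,\,2d-4)&\text{for a BQD with } d\ge3.
\end{cases}
$$
The first entry of the minimum drops by one for a UQD with a node at $\infty$, and for a BQD whose nodes all have multiplicity at most two. We will not use these inequalities.

\subsection{Sharpness}

We will prove the following two statements, which are the main results of \cite{LM14}.

\begin{mainthm}\label{thm:A}
Let $\mu_1,\dots,\mu_n$ be positive integers with sum $d\ge2$.
\begin{itemize}
\item[(i)] Some UQD whose nodes are all finite, with multiplicities $\mu_1,\dots,\mu_n$, has connectivity $\min(d+n-1,\,2d-2)$.
\item[(ii)] Some UQD with finite nodes of multiplicities $\mu_1,\dots,\mu_{n-1}$ and a node of multiplicity $\mu_n$ at $\infty$ has connectivity $d+n-2$.
\end{itemize}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\mu_1,\dots,\mu_n$ be positive integers with sum $d\ge3$. Among the BQDs with these node multiplicities there is one of connectivity $\min(d+n-3,\,2d-4)$. If $\max\mu_j\ge3$, there is also one of connectivity $d+n-2$.
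\end{mainthm}

Our domains are bounded by disjoint analytic Jordan curves, and the proof gives every smaller positive connectivity as well.

\subsection{Fixed points of anti-holomorphic rational maps}

Let $r$ be a rational function, and let $\bar r$ denote the map $z\mapsto\overline{r(z)}$. A finite fixed point $z_0$ of $\bar r$ is {\em attracting} if $|r'(z_0)|<1$ and {\em critical} if $r'(z_0)=0$. At $\infty$ we use the coordinate $1/z$, so a multiple pole at $\infty$ is an attracting fixed point. By the contraction principle, an attracting fixed point persists under perturbations of $r$ that are uniformly small near it. We put
$$A_r=\#\{\text{finite attracting fixed points of }\bar r\}.$$
We say that $r$ has {\em type} $(m;\mu_1,\dots,\mu_l)$ if its pole at $\infty$ has order $m\ge0$ and its finite poles have orders $\mu_1,\dots,\mu_l$, where $l\ge0$. The type of a quadrature domain is that of $r_\Omega$.

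Theorems \ref{thm:A} and \ref{thm:B} follow by counting from the next two results.

\begin{thm}\label{thm:fixed}
For every type $(m;\mu_1,\dots,\mu_l)$ with $m\ge1$ and $m+\sum\mu_j\ge2$, there is a rational function $r$ of this type with
$$A_r\ge m-1+\sum_{j=1}^l(\mu_j+1).$$
\end{thm}

\begin{thm}\label{thm:holes}
Let $r$ be a rational function of type $(m;\mu_1,\dots,\mu_l)$ and of degree at least two.
\begin{itemize}
\item[(i)] For $1\le k\le A_r$ there is a UQD of the same type and of connectivity $k$.
\item[(ii)] Suppose $m\ge2$, and let $m+1=\nu_1+\dots+\nu_q$ be any partition. For $1\le k\le A_r+1$ there is a BQD of connectivity $k$ with node multiplicities $\nu_1,\dots,\nu_q,\mu_1,\dots,\mu_l$.
\end{itemize}
\end{thm}

Theorem \ref{thm:fixed} also gives the following result of \cite{LM14}.

\begin{mainthm}\label{thm:C}
Let $\mu_1,\dots,\mu_n$ be positive integers with sum $d\ge2$. There is a function $r$ of type $(0;\mu_1,\dots,\mu_n)$ such that $\bar r$ has exactly $\min(3d+2n-3,\,5d-5)$ fixed points in $\widehat\CC$. If $\mu_n\ge2$, there is also one of type $(\mu_n;\mu_1,\dots,\mu_{n-1})$.
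\end{mainthm}

\subsection{Earlier constructions and the idea of the proof}

For simple nodes, Theorem \ref{thm:B} goes back to Gustafsson \cite{Gu88}, who built on work of Sakai. The cases $n=d$ and $n=1$ of Theorem \ref{thm:C} are due to Rhie \cite{Rh03} and to Geyer \cite{Ge08}. Geyer used Thurston's characterization of rational maps.

The general proof in \cite{LM14} has three stages. First, following Suffridge, one finds univalent polynomials whose boundary curves have the largest possible number of cusps and double points. The resulting domains are then packed together by an inscribed cardioid theorem. Finally, the singular packing is turned into a single domain by Hele-Shaw flow. Later, the extremal unbounded domains of the first stage were constructed and classified by quasiconformal pinching \cite{LMM21} and by David surgery \cite{LMMN20}. Rashmita and Mukherjee \cite{RM25} outline a surgery construction of non-singular domains attaining the overall bound ($2d-4$ in the bounded case).

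We need none of the three stages, and no singular curve appears in our argument. As in \cite{LM14}, we add the poles one at a time, and a pole of order $\mu$ has to contribute $\mu+1$. We insert it, at a very small scale, at a critical fixed point of $\bar r$. After rescaling, the new map is close to the reflection $z\mapsto1/\bar z$, and its attracting fixed points near the unit circle are the upward zero crossings of a real periodic function. There are $\mu+2$ complex parameters, so the Borsuk--Ulam theorem lets us annihilate the first $\mu+1$ harmonics of this function. That forces $\mu+2$ upward crossings, in exchange for the one fixed point we used. A standard surgery makes one of the attracting points critical, and the step can be repeated. The same surgery, with an explicit local model, then replaces fixed points by holes.

Several ingredients are borrowed. The insertion of a {\em simple} pole at a critical fixed point is Rhie's idea \cite{Rh03}, developed by S\`ete, Luce and Liesen \cite{SLL15}. The passage from missing harmonics to sign changes is the Sturm--Hurwitz theorem. Lemma \ref{lem:straight} is a form of Shishikura's principle \cite{Sh87}, and Lemma \ref{lem:critical} is a variant of the Douady--Hubbard surgery that changes a multiplier to zero (see \cite[Chapter VI]{CG93}). The link between attracting fixed points and UQDs is due to Lee and Makarov, who obtain a version of Theorem \ref{thm:holes}(i) from Hele-Shaw flow \cite[Theorem 6.2]{LM14}. We prove all of these in the form in which we need them.

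\subsection{Classical results used}

Apart from elementary analysis and topology, we rely on three theorems.

{\em The Borsuk--Ulam theorem for finite groups} \cite{Do83}. If a non-trivial finite group acts freely on the spheres $S^a$ and $S^b$, and there is a continuous equivariant map $S^a\to S^b$, then $a\le b$.

{\em The measurable Riemann mapping theorem} \cite[Chapter I]{CG93}. Every measurable field of ellipses on $\widehat\CC$ with bounded dilatation is carried to the field of circles by a quasiconformal homeomorphism fixing $\infty$. We use it together with Weyl's lemma: a quasiregular map that preserves the field of circles almost everywhere is holomorphic.

{\em Fatou's theorem} \cite[Theorems 8.6 and 10.15]{Mi06}. For a rational map of degree at least two, the immediate basin of an attracting fixed point contains a critical point. Likewise, a fixed point of multiplier $1$ is the limit of a critical orbit.

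\subsection{Organization of the paper}

Section \ref{sec:pole} contains the starting examples and the insertion of a pole. Section \ref{sec:surgery} contains the surgery and completes the proofs of Theorems \ref{thm:fixed} and \ref{thm:holes}. We deduce Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:eq}.

\section{Perturbations of reflections}\label{sec:pole}

\subsection{Polynomials}

For polynomials it is enough to perturb the reflection in the real line.

\begin{lemma}\label{lem:poly}
Let $p$ be a real polynomial of degree $m\ge2$ with $m$ distinct real zeros, and let
$$r(z)=z+\ii\epsilon\,p(z).$$
Then $A_r\ge m-1$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Put $z=x+\ii\epsilon y$ with $x,y$ real. The equation $r(z)=\bar z$ becomes $2y+p(x+\ii\epsilon y)=0$. Its real part, and its imaginary part divided by $\epsilon$, are
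$$2y+p(x)+O(\epsilon^2)=0,\qquad y\,p'(x)+O(\epsilon^2)=0,$$
where both left-hand sides are polynomials in $x,y,\epsilon^2$. Let $x_0$ be any of the $m-1$ real zeros of $p'$. Since $(p'/p)'<0$ between the zeros of $p$, we have $p(x_0)p''(x_0)<0$. For $\epsilon=0$ the system has the solution $(x_0,-p(x_0)/2)$, with Jacobian $p(x_0)p''(x_0)\ne0$. The implicit function theorem gives a fixed point $z=x_0-\frac12\ii\epsilon\,p(x_0)+O(\epsilon^2)$. At this point
$$r'(z)=1+\tfrac12\epsilon^2p(x_0)p''(x_0)+O(\epsilon^3),$$
so $|r'(z)|<1$.
\end{proof}

\subsection{Fixed points near the unit circle}

Let $R$ be a rational function such that
\begin{equation}\label{eq:near}
|zR(z)-1|\le\eta\le\tfrac14\qquad\text{for }\ \ee^{-2}\le|z|\le\ee^2 .
\end{equation}
Using the principal logarithm, put $f(\zeta)=\log\big(\ee^\zeta R(\ee^\zeta)\big)$. This function is $2\pi\ii$-periodic, and $|f|\le2\eta$ for $|\re\zeta|\le2$. By Cauchy's estimate, $|f'|\le\frac12$ for $|\re\zeta|\le1$. Hence for each real $\theta$ the equation
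\begin{equation}\label{eq:curve}
2s=\re f(s+\ii\theta)
\end{equation}
has a unique solution $s=s(\theta)$ in $(-1,1)$. Define
$$\Theta_R(\theta)=\im f(s(\theta)+\ii\theta).$$
The function $\Theta=\Theta_R$ is real analytic and $2\pi$-periodic, and $|\Theta|\le2\eta$. It depends continuously on $R$, for the uniform norm on the annulus. At the point $z=\ee^{s(\theta)+\ii\theta}$ we have
\begin{equation}\label{eq:phase}
R(z)=\ee^{\ii\Theta(\theta)}\,\bar z .
\end{equation}
Write $f'=u+\ii v$. Differentiating \eqref{eq:curve} gives $s'=-v/(2-u)$. Also $f'-1=zR'/R$, and $|R|=|z|$ by \eqref{eq:phase}. Therefore
\begin{equation}\label{eq:slope}
\Theta'(\theta)=u+vs'=\frac{1-|f'-1|^2}{2-u}=\frac{1-|R'(z)|^2}{2-u}.
\end{equation}
We denote the Fourier coefficients of $\Theta$ by $\widehat\Theta(j)$.

\begin{lemma}\label{lem:ring}
Suppose that $R$ satisfies \eqref{eq:near}, that $R(0)=\infty$, and that $zR(z)$ is not constant. If
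$$\widehat\Theta_R(1)=\dots=\widehat\Theta_R(N-1)=0,$$
then for some $\tau\in[-2\eta,2\eta]$ the map $\overline{\ee^{-\ii\tau}R}$ has at least $N$ attracting fixed points in the annulus $\ee^{-1}<|z|<\ee$.
\end{lemma}

\begin{proof}
First, $\Theta$ is not constant. Indeed, if $\Theta\equiv\tau$, then by \eqref{eq:phase} the map $g=\overline{\ee^{-\ii\tau}R}$ fixes every point of a curve, so the rational function $g\circ g$ is the identity. Then $R$ has degree one and exchanges $0$ and $\infty$, which makes $zR(z)$ constant.

Thus $\Theta-\widehat\Theta(0)$ has finitely many sign changes in a period, say at $\theta_1,\dots,\theta_{2k}$. It is not orthogonal to $\prod_j\sin\frac12(\theta-\theta_j)$, because the product of the two functions does not change sign. The latter function is a trigonometric polynomial of degree $k$, while $\Theta-\widehat\Theta(0)$ is real and hence orthogonal to all those of degree less than $N$. So $k\ge N$.

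It follows that $\Theta$ crosses the level $\widehat\Theta(0)$ upwards at least $N$ times per period. The same holds for all nearby levels. Choose such a level $\tau$ that is not a critical value of $\Theta$. Then $\Theta=\tau$ and $\Theta'>0$ at $N$ points, and by \eqref{eq:phase} and \eqref{eq:slope} these give attracting fixed points.
\end{proof}

\subsection{Inserting a pole}

\begin{lemma}\label{lem:BU}
Let $N\ge2$. Let the unit complex numbers $\omega$ act on $\CC^N$ and on $\CC^{N-1}$ so that each coordinate is multiplied by a non-zero integer power of $\omega$. Then every continuous equivariant map $F$ from a sphere centered at $0\in\CC^N$ to $\CC^{N-1}$ has a zero.
\end{lemma}

\begin{proof}
Otherwise $F/|F|$ is an equivariant map $S^{2N-1}\to S^{2N-3}$. If $p$ is a prime dividing none of the exponents, the $p$-th roots of unity act freely on both spheres. This contradicts the Borsuk--Ulam theorem.
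\end{proof}

\begin{prop}\label{prop:insert}
Let $\mu\ge1$.
\begin{itemize}
\item[(i)] Suppose that $r$ has type $(m;\mu_1,\dots,\mu_l)$ with $m\ge1$, and that $\bar r$ has a finite critical fixed point. Then there is a function $r_1$ of type $(m;\mu_1,\dots,\mu_l,\mu)$ with $A_{r_1}\ge A_r+\mu+1$.
\item[(ii)] There is a function $r_1$ of type $(1;\mu)$ with $A_{r_1}\ge\mu+1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) After conjugating $\bar r$ by a translation, we have $r(z)=O(z^2)$ at the origin. Let $J=\{-\mu,\dots,0,1\}\setminus\{-1\}$, and consider the functions
\begin{equation}\label{eq:family}
R(z)=\frac1z+\sum_{j\in J}c_jz^j+\frac{r(tz)}{\bar t},\qquad |t|^2+\sum_{j\in J}|c_j|^2=\epsilon^2,
\end{equation}
where $\epsilon>0$ is small. The last term is $O(|t|)$ for $|z|\le\ee^2$, and we define it to be zero for $t=0$. This is a continuous family parametrized by a sphere in $\CC^{\mu+2}$. Each member satisfies \eqref{eq:near} with $\eta=O(\epsilon)$ and has a pole at the origin. Moreover $zR(z)$ is never constant, since the parameters do not all vanish and the last term involves only powers $z^j$ with $j\ge2$.

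For $|\omega|=1$, the substitution $R(z)\mapsto\omega R(\omega z)$ preserves the family and acts on the parameters by
$$t\mapsto\omega t,\qquad c_j\mapsto\omega^{j+1}c_j .$$
It replaces $\Theta_R(\theta)$ by $\Theta_R(\theta+\arg\omega)$, so it multiplies $\widehat\Theta_R(j)$ by $\omega^j$. By Lemma \ref{lem:BU}, some member of the family has
$$\widehat\Theta_R(1)=\dots=\widehat\Theta_R(\mu+1)=0 .$$
Lemma \ref{lem:ring} gives $\tau=O(\epsilon)$ such that $\overline{\ee^{-\ii\tau}R}$ has $\mu+2$ attracting fixed points in $\ee^{-1}<|z|<\ee$. They persist if we move the parameters slightly along the sphere, so we may assume that $t$ and all $c_j$ are non-zero. Now put
$$r_1(z)=\ee^{-\ii\tau}\,\bar t\,R(z/t)=\ee^{-\ii\tau}\Big(r(z)+\frac{|t|^2}{z}+\sum_{j\in J}c_j\,\bar t\,t^{-j}z^j\Big).$$
The map $\overline{r_1}$ is conjugate to $\overline{\ee^{-\ii\tau}R}$ by $z\mapsto tz$, so it has $\mu+2$ attracting fixed points in the disc $|z|<\ee\epsilon$. Since $j\le1$ for $j\in J$, all the coefficients added to $r$ have modulus at most $\epsilon$. Hence, for small $\epsilon$, the function $r_1$ has the required type, and the $A_r-1$ non-zero finite attracting fixed points of $\bar r$ persist outside that disc. Thus $A_{r_1}\ge(A_r-1)+(\mu+2)$.

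(ii) Omit $t$ and the last term from \eqref{eq:family}. The parameter sphere now lies in $\CC^{\mu+1}$, and the same argument gives $\tau$ and non-zero $c_j$ such that $r_1=\ee^{-\ii\tau}R$ has $A_{r_1}\ge\mu+1$.
\end{proof}

\section{Surgery at attracting fixed points}\label{sec:surgery}

\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Let $K\subset V\subset U\subset\widehat\CC$, where $U,V$ are open and $K$ is compact, possibly empty, with connected complement. Let $\sigma:\widehat\CC\setminus K\to\widehat\CC$ be a non-constant map such that $\bar\sigma$ is quasiregular,
$$\sigma(U\setminus K)\subset V,\qquad\text{and}\qquad\partial\sigma/\partial z=0\ \text{ almost everywhere outside } U\setminus V .$$
Then there is a quasiconformal homeomorphism $\Phi$ of $\widehat\CC$, fixing $\infty$, such that $\Phi\circ\sigma\circ\Phi^{-1}$ is anti-holomorphic. The map $\Phi$ is conformal on $V$, and on every forward invariant open set disjoint from $U$.
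\end{lemma}

\begin{proof}
Define a field of ellipses as follows. Take circles on $V$ and at all points whose orbits never reach $V$. If the orbit of $z\notin V$ first enters $V$ at time $j$, pull the circles back to $z$ by the iterate $\sigma^j$. An orbit visits $U\setminus V$ at most once, immediately before entering $V$, and it never leaves $V$. Hence the field is $\sigma$-invariant, and its dilatation is bounded by that of $\bar\sigma$. Let $\Phi$ carry it to the field of circles, and apply Weyl's lemma.
\end{proof}

Conjugation by $\Phi$ preserves local degrees. In particular, it preserves the number and the orders of the poles.

\subsection{Critical fixed points}

\begin{lemma}\label{lem:critical}
Suppose that $\deg r\ge2$, $r(\infty)=\infty$ and $A_r\ge1$. Then there is a function $r_1$ of the same type such that $A_{r_1}\ge A_r$ and $\overline{r_1}$ has a finite critical fixed point.
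\end{lemma}

\begin{proof}
Let $z_0$ be a finite attracting fixed point of $g=\bar r$. We may assume that it is not critical. Choose a small disc $V_0$ centered at $z_0$ and containing no critical point, such that $g(\clos V_0)\subset V_0$ and $\partial V_0$ misses the countably many points of the critical orbits. Let $V_j$ be the component of $g^{-j}(V_0)$ containing $z_0$. These domains have smooth boundaries, $\clos V_j\subset V_{j+1}$, and the maps $g:V_{j+1}\to V_j$ are proper. Their union is the immediate basin of $z_0$, which does not contain the fixed point $\infty$. By Fatou's theorem it contains a critical point of $g\circ g$, and therefore one of $g$.

Let $U=V_{j+1}$ be the first of these domains to contain a critical point $c$ of $g$. Put $V=V_j$ and $w=g(c)\in V$. The domain $V$ is an unbranched cover of $V_0$, so $\clos V$ is a smooth closed disc in the connected open set $U$. By shrinking this disc and sliding it inside $U$ (see \cite[Chapter 8]{Hi76}), we obtain an orientation preserving diffeomorphism $h$ of $\widehat\CC$, equal to the identity outside $U$, such that for some small $\delta>0$
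$$h(z)=c+\delta(z-w),\qquad z\in V .$$
The map $\sigma=g\circ h$ sends $U$ into $V$, is anti-holomorphic on $V$, and equals $g$ outside $U$. It has a critical fixed point at $w$. Lemma \ref{lem:straight}, with $K=\emptyset$, gives $\Phi\circ\sigma\circ\Phi^{-1}=\overline{r_1}$, where $r_1$ is rational and of the same type as $r$. The point $\Phi(w)$ is a finite critical fixed point. Every attracting fixed point of $g$ other than $z_0$ has a forward invariant neighborhood disjoint from $U$, and there $\Phi$ conjugates $g$ to $\overline{r_1}$ conformally. So $A_{r_1}\ge A_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
If $m\ge2$, start with the polynomial of Lemma \ref{lem:poly}. If $m=1$, start with the function of type $(1;\mu_1)$ from Proposition \ref{prop:insert}(ii). In both cases the inequality holds for the starting type, and $A_r\ge1$. For each remaining $\mu_j$, apply Lemma \ref{lem:critical} and then Proposition \ref{prop:insert}(i). This adds a pole of order $\mu_j$ and increases $A_r$ by at least $\mu_j+1$.
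\end{proof}

\subsection{Schwarz functions}

Let $\Omega$ be a domain bounded by finitely many disjoint analytic Jordan curves in $\CC$. A {\em Schwarz function} of $\Omega$ is a meromorphic function $S$ in $\Omega$ that extends continuously to $\partial\Omega$ with $S(z)=\bar z$ there. We recall the easy half of a standard characterization \cite{AS76}.

\begin{lemma}\label{lem:schwarz}
If $\Omega$ has a Schwarz function $S$, then it is a quadrature domain. Its nodes are the poles of $S$, with the same multiplicities.
\end{lemma}

\begin{proof}
Let $r_\Omega$ be the sum of the principal parts of $S$. If $\infty\in\Omega$, add a constant so that $S-r_\Omega$ vanishes at $\infty$. For a test function $f$, the theorems of Green and Cauchy give
$$2\ii\int_\Omega f\,\dd A=\oint_{\partial\Omega}f\,\bar z\,\dd z=\oint_{\partial\Omega}f\,S\,\dd z=\oint_{\partial\Omega}f\,r_\Omega\,\dd z,$$
which is \eqref{eq:QI}. In the unbounded case a large circle $|z|=\rho$ contributes nothing: there $\bar z=\rho^2/z$, and both $f/z$ and $f\cdot(S-r_\Omega)$ vanish to second order at $\infty$.
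\end{proof}

The next lemma approximates an attracting monomial by the Schwarz function of the exterior of a small hole.

\begin{lemma}[Local model]\label{lem:model}
Let $b\ge1$, and let $P(z)=1+p_1z+\dots+p_{b+1}z^{b+1}$ with $p_{b+1}=\alpha\ne0$. If $b=1$, assume that $p_1=0$ and $|\alpha|<1$. For small $\epsilon>0$ there are a closed analytic Jordan domain $K_\epsilon$ with $0\in\inte K_\epsilon$, and a Schwarz function $S_\epsilon$ of $\widehat\CC\setminus K_\epsilon$ with no finite poles, such that:
\begin{itemize}
\item[(a)] as $\epsilon\to0$, the set $K_\epsilon$ shrinks to $0$, and $S_\epsilon(z)\to\alpha z^b$ locally uniformly in $\CC\setminus\{0\}$;
\item[(b)] if $b\ge2$, the zeros of $S_\epsilon$ have the same list of multiplicities as the zeros of $P$, and they tend to $0$ as $\epsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=\epsilon^{b+1}$ and
$$\psi(\zeta)=\frac{\rho^2}{\zeta}\,P\Big(\frac\zeta{\epsilon^2}\Big),\qquad
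\varphi(\zeta)=\overline{\psi(\rho^2/\bar\zeta)}=\zeta+\sum_{j=1}^{b+1}\bar p_j\,\epsilon^{2bj}\zeta^{1-j}.$$
On $\{|\zeta|\ge\rho\}$ the function $\zeta^{1-j}$ is bounded by $\rho^{1-j}$ and is Lipschitz with constant $(j-1)\rho^{-j}$. Hence on this set $\varphi(\zeta)-\zeta$ is bounded by $\kappa\rho$ and is $\kappa$-Lipschitz, where
$$\kappa=b\sum_{j=1}^{b+1}|p_j|\,\epsilon^{(b-1)j}.$$
We have $\kappa=|\alpha|<1$ if $b=1$, and $\kappa<1$ for small $\epsilon$ if $b\ge2$. So $\varphi$ is injective on $\{|\zeta|\ge\rho\}$, and neither $\varphi$ nor $\varphi'$ vanishes there. It maps $\{|\zeta|>\rho\}$ onto the exterior of a closed analytic Jordan domain $K_\epsilon\subset\{|z|<2\rho\}$, with $0\in\inte K_\epsilon$.

Since $\psi=\bar\varphi$ on $|\zeta|=\rho$, the function $S_\epsilon=\psi\circ\varphi^{-1}$ is a Schwarz function. Statement (a) holds because $\psi(\zeta)\to\alpha\zeta^b$ and $|\varphi^{-1}(z)-z|\le\rho$. The zeros of $\psi$ are those of $P$ multiplied by $\epsilon^2$. If $b\ge2$ and $\epsilon$ is small, they all lie in $\{|\zeta|>\rho\}$, which gives (b).
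\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}

In case (i), choose $k$ finite attracting fixed points of $\bar r$. In case (ii), choose $k-1$ of them together with the attracting fixed point $\infty$. We modify $\bar r$ near each chosen point, in the coordinate $u=z-z_0$ at a finite point $z_0$ and $u=1/z$ at $\infty$.

In this coordinate $\bar r$ takes the form $\overline{r_0}$, where $r_0(u)=\alpha u^b+O(u^{b+1})$ with $\alpha\ne0$, and $|\alpha|<1$ if $b=1$. At a finite point take $P=1+\alpha u^{b+1}$. At $\infty$ we have $b=m\ge2$. There we take a polynomial $P$ with $P(0)=1$ and with zeros of multiplicities $\nu_1,\dots,\nu_q$, and rescale its variable to make the leading coefficient $\alpha$. Let $K_\epsilon$ and $S_\epsilon$ be given by Lemma \ref{lem:model}.

Fix $\lambda$ with $|r_0'(0)|<\lambda<1$, and a smooth function $\chi$ equal to $0$ for $|u|\le\lambda$ and to $1$ for $|u|\ge1$. Put
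$$s(u)=\chi(u/\delta)\,r_0(u)+\big(1-\chi(u/\delta)\big)S_\epsilon(u),\qquad |u|\le\delta,\quad u\notin K_\epsilon .$$
If we take first $\delta$ and then $\epsilon$ small, the function $\delta^{-b}s(\delta u)$ is as close as we wish to $\alpha u^b$, in the $C^1$ norm on $\lambda\le|u|\le1$. We can therefore arrange that
\begin{equation}\label{eq:glue}
\Big|\frac{\partial s}{\partial\bar u}\Big|<\frac12\Big|\frac{\partial s}{\partial u}\Big|\quad\text{and}\quad0<|s|<\lambda\delta\qquad\text{for }\ \lambda\delta\le|u|\le\delta .
\end{equation}
We can also arrange that $\{|u|<\lambda\delta\}$ contains $K_\epsilon$ and, if $b\ge2$, all zeros of $S_\epsilon$. Since $|s|=|u|<\lambda\delta$ on $\partial K_\epsilon$, the maximum principle gives $|s|<\lambda\delta$ wherever $s$ is defined.

Take the radii $\delta$ so small that the closed discs $\{|u|\le\delta\}$ at the chosen points are disjoint, and contain neither $\infty$ nor a pole of $r$, except for the center of the disc at $\infty$. Let $U$, $V$ and $K$ be the unions of the sets $\{|u|<\delta\}$, $\{|u|<\lambda\delta\}$ and $K_\epsilon$, respectively. Define $\sigma$ to be $\bar r$ outside $U$, and to be $\bar s$, in the local coordinates, on $U\setminus K$. By \eqref{eq:glue} and the bound on $|s|$, Lemma \ref{lem:straight} applies. Put
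$$\Omega=\Phi(\widehat\CC\setminus K),\qquad S=\overline{\Phi\circ\sigma\circ\Phi^{-1}}.$$
As $\Phi$ is conformal on $V$, the complement of $\Omega$ consists of $k$ disjoint closed analytic Jordan domains. As $\sigma$ extends to $\partial K$ by the identity, $S$ is a Schwarz function. By Lemma \ref{lem:schwarz}, $\Omega$ is a quadrature domain of connectivity $k$. Its nodes correspond under $\Phi$ to the points of $\sigma^{-1}(\infty)$, with their multiplicities.

In case (i) we have $\infty\in\Omega$, and these points are the poles of $r$. In case (ii) we have $\infty\in\inte K$, so $\Omega$ is bounded. The points of $\sigma^{-1}(\infty)$ are then the finite poles of $r$ and the zeros of $S_\epsilon$ in the disc at $\infty$. The latter have multiplicities $\nu_1,\dots,\nu_q$. \qed

\section{Proof of the sharpness results}\label{sec:main}

\subsection{Unbounded quadrature domains}\label{sec:UQD}

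Theorem \ref{thm:fixed} gives a function $r$ of type $(\mu_n;\mu_1,\dots,\mu_{n-1})$ with $A_r\ge d+n-2$. By Theorem \ref{thm:holes}(i), this proves Theorem \ref{thm:A}(ii).

For Theorem \ref{thm:A}(i), order the multiplicities so that $\mu_n$ is the largest, take $r$ as above, and put
$$r_\epsilon(z)=r\Big(\frac z{1+\epsilon z}\Big).$$
For small $\epsilon>0$ this function has type $(0;\mu_1,\dots,\mu_n)$. The attracting fixed points of $\bar r$ persist, and all of them are now finite because $r_\epsilon(\infty)\ne\infty$. If $n=d$, this gives $A_{r_\epsilon}\ge2d-2$. If $n<d$, then $\mu_n\ge2$, so $\infty$ was an additional attracting fixed point of $\bar r$, and $A_{r_\epsilon}\ge d+n-1$. Theorem \ref{thm:holes}(i) completes the proof. \qed

\subsection{Bounded quadrature domains}

Order the multiplicities so that $\mu_1\ge\dots\ge\mu_n$. Let $q$ be the least index with $\mu_1+\dots+\mu_q\ge3$, and put $m=\mu_1+\dots+\mu_q-1\ge2$. Theorem \ref{thm:fixed} gives a function $r$ of type $(m;\mu_{q+1},\dots,\mu_n)$ with $A_r\ge d+n-q-2$. Apply Theorem \ref{thm:holes}(ii) with the partition $m+1=\mu_1+\dots+\mu_q$. We obtain BQDs with node multiplicities $\mu_1,\dots,\mu_n$ and with every connectivity from $1$ to
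$$d+n-q-1=
\begin{cases}
d+n-2&\text{if }\mu_1\ge3\quad(q=1),\\
d+n-3&\text{if }\mu_1=2\quad(q=2),\\
2d-4&\text{if }\mu_1=1\quad(q=3,\ n=d).
\end{cases}
$$
This proves Theorem \ref{thm:B}. \qed

\section{Equation \texorpdfstring{$r(z)=\bar z$}{r(z) = conj(z)}}\label{sec:eq}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $a=\min(d+n-1,\,2d-2)$. For each of the two types in the statement, Section \ref{sec:UQD} provides a function $r$ such that $\bar r$ has at least $a$ attracting fixed points in $\widehat\CC$.

The poles account for $d-n$ of the $2d-2$ critical points. So $\bar r$ has at most $d+n-2$ finite critical values, and $\infty$ is a critical value only if $n<d$. This makes at most $a$ critical values in all. By Fatou's theorem, there are exactly $a$ attracting fixed points, and they attract all critical orbits. A neutral fixed point of $\bar r$ would have multiplier $1$ for $\bar r\circ\bar r$ and would be the limit of a critical orbit. Hence all other fixed points are repelling.

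The fixed point index of $\bar r$ is $+1$ at an attracting point and $-1$ at a repelling one. By the Lefschetz formula the indices add up to $1-d$, since $\bar r$ has topological degree $-d$. Thus there are $a+d-1$ repelling fixed points, and the total is $2a+d-1=\min(3d+2n-3,\,5d-5)$.
\end{proof}

\begin{remark}
The surgery in Lemma \ref{lem:critical} is a conformal conjugacy near the other attracting fixed points. We can therefore apply it to each of the $d+n-2$ points of Theorem \ref{thm:fixed} in turn and make them all critical. For polynomials this is the Crofoot--Sarason conjecture, proved by Geyer \cite{Ge08}; here it needs only Lemmas \ref{lem:poly} and \ref{lem:critical}. For other types it is the rational analogue found in \cite[Section 6.4]{LM14}.
\end{remark}

\begin{thebibliography}{LMMN20}

\bibitem[AS76]{AS76} D. Aharonov and H. S. Shapiro, Domains on which analytic functions satisfy quadrature identities, {\em J. Analyse Math.} 30 (1976), 39--73.

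\bibitem[CG93]{CG93} L. Carleson and T. W. Gamelin, {\em Complex Dynamics}, Springer, 1993.

\bibitem[Do83]{Do83} A. Dold, Simple proofs of some Borsuk--Ulam results, {\em Contemp. Math.} 19 (1983), 65--69.

\bibitem[Ge08]{Ge08} L. Geyer, Sharp bounds for the valence of certain harmonic polynomials, {\em Proc. Amer. Math. Soc.} 136 (2008), 549--555.

\bibitem[Gu88]{Gu88} B. Gustafsson, Singular and special points on quadrature domains from an algebraic geometric point of view, {\em J. Analyse Math.} 51 (1988), 91--117.

\bibitem[Hi76]{Hi76} M. W. Hirsch, {\em Differential Topology}, Springer, 1976.

\bibitem[LM14]{LM14} S.-Y. Lee and N. Makarov, Sharpness of connectivity bounds for quadrature domains, arXiv:1411.3415.

\bibitem[LM16]{LM16} S.-Y. Lee and N. Makarov, Topology of quadrature domains, {\em J. Amer. Math. Soc.} 29 (2016), 333--369.

\bibitem[LMM21]{LMM21} K. Lazebnik, N. Makarov and S. Mukherjee, Univalent polynomials and Hubbard trees, {\em Trans. Amer. Math. Soc.} 374 (2021); arXiv:1908.05813.

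\bibitem[LMMN20]{LMMN20} M. Lyubich, S. Merenkov, S. Mukherjee and D. Ntalampekos, David extension of circle homeomorphisms, welding, mating, and removability, arXiv:2010.11256.

\bibitem[Mi06]{Mi06} J. Milnor, {\em Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Rh03]{Rh03} S. H. Rhie, $n$-point gravitational lenses with $5(n-1)$ images, arXiv:astro-ph/0305166.

\bibitem[RM25]{RM25} Rashmita and S. Mukherjee, On topology and singularities of quadrature domains, arXiv:2509.21468.

\bibitem[Sh87]{Sh87} M. Shishikura, On the quasiconformal surgery of rational functions, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 20 (1987), 1--29.

\bibitem[SLL15]{SLL15} O. S\`ete, R. Luce and J. Liesen, Perturbing rational harmonic functions by poles, {\em Comput. Methods Funct. Theory} 15 (2015); arXiv:1403.0906.

\end{thebibliography}

\end{document}
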